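\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathcal N}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\yy}{\mathbf y}
\newcommand{\uu}{\mathbf u}
\newcommand{\ee}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\xx}{\mathbf x}
\newcommand{\err}{\bigl(1+O(1/n)\bigr)}

\title{Liouville--Green analysis for Jacobi polynomials\\
with one negative varying parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A<0<B$, $A+B>-1$ and $A\neq-1$. Mart\'{\i}nez-Finkelshtein and Orive
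used a matrix Riemann--Hilbert problem to find the strong asymptotics of the
Jacobi polynomials $P_n^{(An,Bn)}$ in the complex plane, and the limit
distribution of their zeros. We give a short proof of all their theorems from
the Jacobi differential equation alone.

The equation is equivalent to a first order system whose matrix is exactly
proportional to $n$. One application of Gronwall's inequality describes the
solutions that vanish at its singular points. A linear relation among three
such solutions gives the formulas on the curves that attract the zeros, and the
maximum principle gives the Airy asymptotics. The sensitivity of the zeros to
the distance from $An$ to the integers comes from the monodromy around $z=1$.
\end{abstract}

\section{Introduction}

For all real $\alpha$ and $\beta$, the Jacobi polynomial
\[
P_n^{(\alpha,\beta)}(z)=2^{-n}\sum_{k=0}^n\binom{n+\alpha}{n-k}
\binom{n+\beta}{k}(z-1)^k(z+1)^{n-k}
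\]
has leading coefficient $2^{-n}\binom{2n+\alpha+\beta}{n}$ and solves
\begin{equation}\label{ode}
(z^2-1)y''+\bigl[(\alpha+\beta+2)z+\alpha-\beta\bigr]y'
=n(n+\alpha+\beta+1)\,y;
\end{equation}
see \cite[Ch.~IV]{Sz}. When $\alpha,\beta>-1$, orthogonality keeps the zeros in
$(-1,1)$. For smaller $\alpha$ they can leave the real line, and when
$\alpha=-k\in\{-1,\dots,-n\}$, $k$ of them collapse to $z=1$.

We let the parameters grow with the degree,
\begin{equation}\label{AB}
\alpha_n/n\to A,\qquad \beta_n/n\to B,
\end{equation}
and assume throughout that
\begin{equation}\label{region}
A<0<B,\qquad A+B>-1,\qquad A\ne-1 .
\end{equation}
In the classification of \cite{MMO} this region consists of two cases:
\begin{gather}
A<-1<A+B;\tag{C.2}\\
-1<A<0<B.\tag{C.3}
\end{gather}

Positive $A$ and $B$ are classical; see for instance \cite{MSV}. The zero
distribution in case C.2 was found in \cite{MMO} by potential theory.
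Non-hermitian orthogonality relations for general parameters were derived in
\cite{KMO}. They make the Riemann--Hilbert method available, and Kuijlaars and
Mart\'{\i}nez-Finkelshtein \cite{KM} applied it in the triangle $A,B>-1$,
$A+B<-1$. Mart\'{\i}nez-Finkelshtein and Orive \cite{MO} then settled cases C.2
and C.3 by the same method, and Wong and Zhang \cite{WZ} used it to obtain
uniform expansions for $A,B<-1$.

Other methods have also been used. Szehr and Zarouf \cite{SZ} treat real
$z\in(-1,1)$ through integral representations. Closer to the present paper,
Aoki, Takahashi and Tanda \cite{ATT} reproved a formula of \cite{KM}, to all
orders, by exact WKB analysis. Their proof rests on Borel summation and on the
relations between hypergeometric functions and WKB solutions established in
\cite{ATT2}.

Our aim is an elementary proof of the five theorems of \cite{MO}, with the same
error terms. It needs no orthogonality, no deformation of contours and no
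singular integral operators. It also needs no Borel summation, no general
turning point theorem and no gamma-function connection formulas. The only
asymptotic result quoted is the leading term of the Airy function.

The ingredients have well-known sources. Estimating recessive solutions along
paths on which the exponent increases is the Liouville--Green method
\cite{Fe,Ol}. The idea of defining the coefficients of an Airy approximation
through exact solutions, and recovering them from a circle around the turning
point, comes from Boyd \cite{Bo} and from Dunster, Gil and Segura \cite{DGS}.
Dunster \cite{Du} applies it to reverse Bessel polynomials. The matching on
that circle is the one familiar from local parametrices \cite{De}. What we add
is a way of combining these ideas in which each step takes a few lines. The
system \eqref{sys} produces the functions of \cite{MO} directly, both cases
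follow from the single relation \eqref{three}, and in case C.3 the ratio of the
connection coefficients is given exactly by the monodromy.

Section 2 contains the definitions, two auxiliary lemmas and the theorems. The
lemmas are proved in Section 3. Section 4 studies the differential equation,
and Section 5 deduces the theorems.

\section{Main results}

\subsection{Basic definitions}

Write $\C^\pm$ for the open upper and lower half-planes. Put $c=(A+B+2)/2$ and
\[
\zeta_{1,2}=\frac{B^2-A^2\pm4\sqrt{(A+1)(B+1)(A+B+1)}}{(A+B+2)^2},
\]
so that
\begin{equation}\label{Q}
c^2(z-\zeta_1)(z-\zeta_2)=c^2(z^2-1)+\tfrac12A^2(1+z)+\tfrac12B^2(1-z).
\end{equation}
In case C.2 we take $\zeta_1\in\C^+$ and $\zeta_2=\overline{\zeta_1}$. In case
C.3 both points are real. The polynomial \eqref{Q} is positive at $\pm1$ and
$|\zeta_1+\zeta_2|<2$, so we may number them $-1<\zeta_1<\zeta_2<1$. Let
\[
\lambda(z)=\frac{c\,R(z)}{z^2-1},\qquad R(z)=\sqrt{(z-\zeta_1)(z-\zeta_2)},
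\qquad V(z)=\Bigl|\Re\int_{\zeta_2}^z\lambda(t)\,dt\Bigr| .
\]
We call $-1$, $1$ and $\infty$ the \emph{poles}, and set $k_{-1}=B/2$,
$k_1=-A/2$, $k_\infty=c$. These three numbers are positive.

\begin{lemma}\label{lem:graph}
The function $V$ does not depend on the path or on the branch of $R$. The set
$\NN=\{V=0\}$ is a connected graph with vertices $\zeta_1,\zeta_2$ and three
edges, which vary continuously with $(A,B)$. It divides the sphere into three
simply connected faces $D_{-1},D_1,D_\infty$, with $s\in D_s$, and $V/k_s$ is
the Green function of $D_s$ with pole at $s$. Moreover:
\begin{itemize}
\item In case C.2 each edge joins $\zeta_1$ to $\zeta_2$ and meets $\R$ once.
One edge crosses each of $(-\infty,-1)$, $(-1,1)$ and $(1,\infty)$.
\item In case C.3 the edges are $[\zeta_1,\zeta_2]$, a loop at $\zeta_1$
bounding $D_{-1}$, and a loop at $\zeta_2$ bounding $D_1$. The loops meet $\R$
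once more, in $(-\infty,-1)$ and in $(1,\infty)$ respectively.
\end{itemize}
\end{lemma}

Let $\Gamma$ be the closed edge that crosses $(1,\infty)$. It separates $D_1$
from $D_\infty$. Put $L=\Gamma$ in case C.2 and $L=[\zeta_1,\zeta_2]$ in case
C.3. Let $\Sigma=L\cup\Gamma$, and let $\Omega$ be the unbounded component of
$\C\setminus\Sigma$. We orient $L$ from $\zeta_1$ to $\zeta_2$ and loops
clockwise. The $+$ side of an arc is its left side.

In $\overline\C\setminus L$ we fix the branches
\[
a(z)=\Bigl(\frac{z-\zeta_2}{z-\zeta_1}\Bigr)^{1/4},\quad a(\infty)=1,\qquad
R=(z-\zeta_1)a^2,
\]
and put
\[
N_{11}=\frac{a+a^{-1}}2,\qquad N_{12}=\frac{a-a^{-1}}{2i}.
\]
Since $a^4\ne1$ in $\C$, neither $N_{11}$ nor $N_{12}$ has a finite zero. Next,
let
\[
w(z)=\exp\int_{\zeta_2}^z\Bigl(\frac{A/2}{t-1}+\frac{B/2}{t+1}\Bigr)dt,
\qquad
H(z)=\eta\,\exp\int_{\zeta_2}^z\lambda(t)\,dt,
\]
in $\C\setminus(-\infty,1]$ and in $\C\setminus(L\cup(-\infty,1])$
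respectively. In case C.2 we take $\eta=1$. In case C.3 we take
$\eta=e^{-\pi iA}$, and the paths leave $\zeta_2$ into $\C^+$.

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item[\rm(i)] The function $H$ is single-valued and tends to $0$ at $-1$. The
quotient $H/w$ extends to a zero-free analytic function in $\Omega$ with a
simple pole at infinity. In case C.3, $Hw$ extends to a zero-free analytic
function in $D_1$, and $|H|=e^{-V}$ there.
\item[\rm(ii)] There is a conformal map $f$ of a closed neighbourhood $\Delta$
of $\zeta_2$ onto a disc centred at $f(\zeta_2)=0$, which takes $L\cap\Delta$
to the negative radius, such that
\[
\phi(z):=-\int_{\zeta_2}^z\lambda(t)\,dt=\tfrac23f(z)^{3/2},\qquad
z\in\Delta\setminus L .
\]
Powers of $f$ are principal. The function $f^{1/4}/a$ extends to a zero-free
analytic function in $\Delta$.
\item[\rm(iii)] In case C.2, $H=e^{-\phi}$ in $\Delta\setminus L$. In case C.3,
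$H=e^{-\pi iA}e^{-\phi}$ in $\Delta\cap\C^+$ and $H=e^{-\phi}$ in
$\Delta\cap\C^-$.
\end{enumerate}
\end{lemma}

Define $G=H/w$ in $\Omega$ and, in case C.3, $G=1/(Hw)$ in $D_1$. Let
$\kappa=\lim_{z\to\infty}G(z)/z$. The asymptotic formulas are built from
\[
E_1=(H/w)^nN_{11},\qquad E_2=(Hw)^{-n}N_{12}.
\]
In the notation of \cite{MO}, these are $G^nN_{11}$ and $(Gw^2)^{-n}N_{12}$ in
$\Omega$. In $D_1$, in case C.3, they are $(Gw^2)^{-n}N_{11}$ and $G^nN_{12}$.

\subsection{Strong asymptotics}

Let $p_n$ be the monic multiple of $P_n^{(An,Bn)}$. It has degree $n$ because
$A+B>-1$. Away from $\zeta_{1,2}$ all the formulas have the form
\begin{equation}\label{main}
\kappa^np_n(z)=E_1(z)\err+\sigma\,E_2(z)\err ,
\end{equation}
with a coefficient $\sigma$ that depends on the region. Put
$d_n=2ie^{-\pi iAn}\sin(\pi An)$.

\begin{theorem}\label{th1}
Formula \eqref{main} holds with $\sigma=0$, locally uniformly in
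$\Omega\cup\{\infty\}$. In case C.3 it holds with $\sigma=d_n$, locally
uniformly in $D_1$; on the cut $(\zeta_2,1]$ either boundary value of $E_1$ may
be used.
\end{theorem}

The next theorem holds uniformly on the indicated side, boundary included, of a
small neighbourhood of any closed subarc of $\Sigma\setminus\{\zeta_1,\zeta_2\}$.

\begin{theorem}\label{th2}
Formula \eqref{main} holds
\begin{enumerate}
\item[\rm(a)] in case C.2, with $\sigma=\pm1$ on the $\pm$ side of $\Gamma$;
\item[\rm(b)] in case C.3, with $\sigma=d_n$ on both sides of $\Gamma$;
\item[\rm(c)] in case C.3, with $\sigma=1$ on the $+$ side of
$(\zeta_1,\zeta_2)$ and $\sigma=-e^{-2\pi iAn}$ on the $-$ side.
\end{enumerate}
\end{theorem}

Near $\zeta_2$ we use the variable $t=n^{2/3}f(z)$.

\begin{theorem}\label{th3}
In case C.2, uniformly in $\Delta$,
\begin{equation}\label{airy}
p_n(z)=\frac{\sqrt\pi}{\kappa^nw^n(z)}\left(\frac{t^{1/4}}{a(z)}\,
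\mathcal A(t)\err-\frac{a(z)}{t^{1/4}}\,\mathcal A'(t)\err\right)
\end{equation}
with $\mathcal A=\Ai$.
\end{theorem}

\begin{theorem}\label{th4}
In case C.3, formula \eqref{airy} holds uniformly in $\Delta$, with $w$
continued from $\Delta\cap\C^+$ and
\[
\mathcal A(t)=e^{-\pi iAn}\Ai(t)+2ie^{\pi i/3}\sin(\pi An)\Ai(e^{4\pi i/3}t).
\]
\end{theorem}

All four theorems are locally uniform in $(A,B)$, and $An$ may be an integer.

\begin{remark}
These are Theorems 1--4 of \cite{MO}, after two normalizations in the arXiv text
of that paper are corrected. First, the local variable is printed there as
$\frac32\phi^{2/3}$, whereas the Airy asymptotics require $(\frac32\phi)^{2/3}$.
Second, the normalization of $G$ printed there for case C.3 corresponds to
$\eta=1$. With that choice Theorem~\ref{th1} would give the real number
$p_n(1)$ the argument $-2\pi An+o(1)$ modulo $\pi$. Our choice makes $\kappa$
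positive, and then all the coefficients are as printed.
\end{remark}

\subsection{Weak zero asymptotics}

In case C.2 put $K=\Gamma$. In case C.3 assume that the limit
\begin{equation}\label{r}
\lim_{n\to\infty}\dist(\alpha_n,\mathbb Z)^{1/n}=e^{-r},\qquad 0\le r\le\infty,
\end{equation}
exists, and put $K=[\zeta_1,\zeta_2]\cup\Gamma_r$, where
$\Gamma_r=\{z\in\overline{D_1}:V(z)=r/2\}$. By Lemma~\ref{lem:graph},
$\Gamma_0=\Gamma$, $\Gamma_\infty=\{1\}$, and otherwise $\Gamma_r$ is a Jordan
curve around $1$. Let $\mu$ be the measure given on the arcs of $K$ by
\begin{equation}\label{mu}
d\mu(z)=\frac{A+B+2}{2\pi i}\,\frac{R_+(z)}{1-z^2}\,dz
=-\frac{\lambda_+(z)}{\pi i}\,dz,
\end{equation}
with an additional mass $-A$ at $z=1$ when $r=\infty$.

\begin{theorem}\label{th5}
Assume \eqref{AB}, \eqref{region} and, in case C.3, \eqref{r}. Then the zeros
of $P_n^{(\alpha_n,\beta_n)}$ accumulate exactly on $K$, and their normalized
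counting measures converge to $\mu$ in the weak-$*$ sense. In particular $\mu$
is a probability measure. In case C.3, $\mu(\Gamma_r)=-A$ and
$\mu([\zeta_1,\zeta_2])=1+A$.
\end{theorem}

\section{Proof of the auxiliary lemmas}

We write $\xi$ for the local coordinate at a pole $s$: $\xi=z-s$ if $s=\pm1$,
and $\xi=1/z$ if $s=\infty$.

\begin{proof}[Proof of Lemma \ref{lem:graph}]
The Riemann surface of $R$ is a sphere. By \eqref{Q}, the only singularities of
$\lambda\,dz$ on it are simple poles over $s=-1,1,\infty$, with real residues
$\pm k_s$. Hence $U=\Re\int_{\zeta_2}^z\lambda\,dt$ is single-valued on the
surface. It changes sign with the sheet, so it vanishes at $\zeta_1$ as well.
Thus $V=|U|$ is well defined, it is harmonic off $\NN$ and the poles, and
$V=-k_s\log|\xi|+O(1)$ at $s$.

The set $\NN$ is compact. It is locally an analytic arc, except at
$\zeta_{1,2}$, where three arcs meet because
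$\int_{\zeta_j}^z\lambda\,dt\sim\mathrm{const}\,(z-\zeta_j)^{3/2}$. So $\NN$
consists of two vertices, three edges and possibly some separate closed curves.
If it has $m$ components, Euler's formula gives $m+2$ faces. By the maximum
principle every face contains a pole. Therefore $m=1$, and there are three
simply connected faces with one pole each. The statement about Green functions
follows. The edges vary continuously by the implicit function theorem.

The graph is symmetric about $\R$. Each of the three intervals of
$\R\setminus\{\pm1\}$ joins two different faces, and so meets $\NN$. At a real
point where $R^2>0$, $\lambda$ is real and nonzero, so $\NN$ can only cross the
axis at a right angle. An edge through such a point is mapped onto itself by
conjugation, with its direction reversed. Hence its ends are conjugate and it
has no other real interior point. This settles case C.2.

In case C.3, $\lambda$ is imaginary on $(\zeta_1,\zeta_2)$, so this interval is
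an edge. The edges that cross $(-\infty,-1)$ and $(1,\infty)$ are then loops,
one at each vertex. Their upper halves are disjoint, so the loop that crosses
$(1,\infty)$ is the one at $\zeta_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:H}]
(i) On the real axis $R$ is positive to the right of $L$ and negative to the
left. By \eqref{Q},
\begin{equation}\label{res}
\operatorname*{res}_{z=-1}\lambda=\frac B2,\qquad
\operatorname*{res}_{z=1}\lambda=
\begin{cases}A/2&\text{in case C.2},\\-A/2&\text{in case C.3}.\end{cases}
\end{equation}
So $\lambda-w'/w$ is analytic in $\Omega$, and it equals $1/z+O(z^{-2})$ at
infinity. Since $\Omega\cup\{\infty\}$ is simply connected, the exponential of
its primitive is single-valued and has a simple pole at infinity. In case C.3,
$\lambda+w'/w$ is analytic in $D_1$. Finally, $\log|H|=\pm V$ in each face, and
\eqref{res} shows that the sign is negative in $D_{-1}$ and, in case C.3, in
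$D_1$.

(ii) The function $(\frac32\phi)^2$ is analytic near $\zeta_2$ and has a triple
zero there. Each of its three cube roots is conformal near $\zeta_2$ and maps
$\NN$ to the rays of argument $\pm\pi/3$ and $\pi$. Let $f$ be the root that
sends $L$ to the last ray. The sector $|\arg f|<\pi/3$ is the one not adjacent
to $L$, so it lies in $D_{-1}$ in case C.2 and in $D_1$ in case C.3. There
$\Re\phi=-\log|H|>0$, which gives the sign in $\phi=\frac23f^{3/2}$. Both
$f^{1/4}$ and $a$ are zero-free analytic multiples of $(z-\zeta_2)^{1/4}$, cut
along $L$.

(iii) Only the lower half-plane in case C.3 needs comment. It is reached by a
clockwise turn around $1$, along which $\int\lambda\,dt=\pi iA$.
\end{proof}

\section{Liouville--Green analysis}

\subsection{The Jacobi equation as a system}

Consider the system
\begin{equation}\label{sys}
\yy'=\frac{nc}{z^2-1}\begin{pmatrix}0&z-\zeta_1\\ z-\zeta_2&0\end{pmatrix}\yy .
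\end{equation}
For vectors in $\C^2$ put $\ell(\yy)=(y_1+y_2)/2$ and
$[\xx,\yy]=\frac i2\det(\xx,\yy)$. The matrix in \eqref{sys} has trace zero, so
the bracket of two solutions is constant.

\begin{lemma}\label{lem:u}
System \eqref{sys} has a solution $\uu$ such that $w^{-n}\uu$ is a polynomial
vector and $\ell(\uu)=\kappa^nw^np_n$.
\end{lemma}

\begin{proof}
Let $\theta=(z^2-1)\,d/dz$ and $u=\kappa^nw^np_n$. By \eqref{Q}, equation
\eqref{ode} becomes
\[
\theta^2u=\bigl(n^2c^2R^2+nc\,(z^2-1)\bigr)u .
\]
Write $\zeta_1=m-\delta$ and $\zeta_2=m+\delta$, where $\delta\ne0$. The
equation then reads
\[
\bigl(\theta+nc(z-m)\bigr)\bigl(\theta-nc(z-m)\bigr)u=-n^2c^2\delta^2u .
\]
Define $v$ by $(\theta-nc(z-m))u=nc\delta v$. Then
$(\theta+nc(z-m))v=-nc\delta u$, and these two equations say that
$\uu=(u-v,u+v)^T$ solves \eqref{sys}.
\end{proof}

\subsection{Recessive solutions}

In this subsection only, $a$ denotes an arbitrary local branch of the fourth
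root, and $\lambda=c(z-\zeta_1)a^2/(z^2-1)$ is the corresponding branch of
$\lambda$. An \emph{approximant} is a vector
\[
\ee=e^{n\Phi}\begin{pmatrix}a^{-1}\\a\end{pmatrix},\qquad \Phi'=\lambda .
\]
We write $\yy\simeq\ee$ if each component of $\yy$ equals the corresponding
component of $\ee$ times $1+O(1/n)$. The following is the only estimate for
\eqref{sys} that we need.

\begin{proposition}\label{prop:rec}
Let $s$ be a pole, and let $\ee$ be an approximant in $D_s\setminus\{s\}$,
possibly multivalued, that tends to $0$ at $s$. Then \eqref{sys} has a solution
$\yy$ whose components are asymptotic to those of $\ee$ as $z\to s$. Every
solution that tends to $0$ at $s$ is a multiple of $\yy$.

We have $\yy\simeq\ee$ in $D_s$. This remains true when $\yy$ and $\ee$ are
continued across one open edge of $\NN$ and through the whole face $D_{s'}$ on
its other side, where $s'=s$ is allowed. The estimate is locally uniform in $z$
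and in $(A,B)$. It is uniform up to $s$ and $s'$ as long as the number of turns
around $s'$ is bounded.
\end{proposition}

We call $\yy$ the \emph{recessive solution attached to} $\ee$.

\begin{proof}
Near $s$ we have $\lambda\,dz=(k_s/\xi+O(1))\,d\xi$. The system has a simple
pole at $s$, with exponents $\pm nk_s$, and the value of $(a^{-1},a)^T$ at $s$
is an eigenvector for the larger one. The Frobenius method always gives a
solution for the larger exponent, equal to $\xi^{nk_s}$ times an analytic
vector; this is $\yy$. Two solutions that tend to $0$ have bracket $0$, and so
are proportional.

Write
\[
\yy=e^{n\Phi}\begin{pmatrix}a^{-1}(v_1+v_2)\\a\,(v_1-v_2)\end{pmatrix},
\qquad b=\frac{a'}a=\frac{\zeta_2-\zeta_1}{4R^2},\qquad q=\frac b\lambda .
\]
Then $v_1(s)=1$, $v_2(s)=0$, and \eqref{sys} becomes $v_1'=bv_2$,
$v_2'=-2n\lambda v_2+bv_1$. Equivalently,
\begin{equation}\label{volt}
v_1(z)=1+\int_s^zbv_2\,dx,\qquad
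v_2(z)=\int_s^ze^{2n(\Phi(x)-\Phi(z))}\,bv_1\,dx .
\end{equation}
The form $b\,dz$ and the function $q$ are regular on the sphere except at
$\zeta_{1,2}$.

Suppose that $\Re\Phi$ increases along the path of integration. Then the
exponential in \eqref{volt} has modulus at most $1$, and Gronwall's inequality
gives $|v_1|+|v_2|\le\exp\int|b\,dx|$. Integration by parts gives
\[
2n\,v_2(z)=q(z)v_1(z)-\int_s^ze^{2n(\Phi(x)-\Phi(z))}\,(q'v_1+qbv_2)\,dx=O(1).
\]
Hence $v_2=O(1/n)$ and $v_1=1+O(1/n)$, so $\yy\simeq\ee$. The constants depend
only on the spherical length of the path and on its distance from $\zeta_{1,2}$.

It remains to find such paths. Let $\tau_s$ map $D_s$ conformally onto the unit
disc with $\tau_s(s)=0$, so that $V=-k_s\log|\tau_s|$. Up to an additive
constant, $\Re\Phi$ equals $-V$ in $D_s$, and it equals $V$ after the edge has
been crossed. A point of $D_s$, or of the edge, is reached along a radius of
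the $\tau_s$-disc. To reach $z\in D_{s'}\setminus\{s'\}$, prolong such a radius
slightly across the edge, stopping while $V<V(z)$. Then follow a straight
segment in the plane of $\log\tau_{s'}$. This realizes any prescribed number of
turns.

Along these paths $\Re\Phi$ has a strictly positive derivative. So the same
path, with its last piece slightly changed, serves for all nearby end points
and all nearby $(A,B)$. The initial point causes no difficulty, since there
$\lambda\,dz=(k_s/\xi+O(1))\,d\xi$. For the same reason, small discs around $s$
and $s'$ are covered by moving along rays in the local coordinate. Compactness
gives the stated uniformity.
\end{proof}

\subsection{Three solutions at the branch point}

We return to the branches fixed in Section 2. The graph $\NN$ cuts $\Delta$
into the sectors
\[
S_0=\{|\arg f|<\pi/3\},\qquad S_\pm=\{\pi/3<\pm\arg f<\pi\},
\]
and $S_\pm$ lies on the $\pm$ side of $L$. In $\Delta\setminus L$ put
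\[
\bg_1=e^{-n\phi}\begin{pmatrix}a^{-1}\\a\end{pmatrix},\qquad
\bg_2=ie^{n\phi}\begin{pmatrix}a^{-1}\\-a\end{pmatrix},\qquad
[\bg_1,\bg_2]=1 .
\]
Both are approximants; the second belongs to the branch $-ia$. On $L$ we have
$a_+=ia_-$ and $\phi_+=-\phi_-$, so
\begin{equation}\label{jump}
(\bg_2)_+=(\bg_1)_-,\qquad (\bg_2)_-=-(\bg_1)_+ .
\end{equation}

Since $\Re\phi=V$ in $S_0$, the continuation of $\bg_1$ into the face containing
$S_0$ tends to $0$ at the pole of that face. The same holds for $\bg_2$ and
$S_\pm$, where $\Re\phi=-V$. Let $\yy_0$ and $\yy_\pm$ be the recessive
solutions attached to these three approximants. They are analytic in $\Delta$,
where \eqref{sys} is regular. By Proposition~\ref{prop:rec} and \eqref{jump},
the following table holds on $\partial\Delta$.
\begin{equation}\label{table}
\begin{array}{c|ccc}
\arg f&\yy_0\simeq&\yy_+\simeq&\yy_-\simeq\\ \hline
{[0,\,2\pi/3]}&\bg_1&\bg_2&\\
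{[-2\pi/3,\,0]}&\bg_1&&\bg_2\\
{[2\pi/3,\,\pi]}&&\bg_2&-\bg_1\\
{[-\pi,\,-2\pi/3]}&&\bg_1&\bg_2
\end{array}
\end{equation}
By the same proposition, the last two rows stay valid when everything is
continued along the $+$ and the $-$ side of $L$, respectively.

The first three rows show that the constants $[\yy_0,\yy_+]$, $[\yy_0,\yy_-]$
and $[\yy_+,\yy_-]$ all equal $1+O(1/n)$. Cramer's rule gives
\[
[\yy_+,\yy_-]\,\yy_0=[\yy_0,\yy_-]\,\yy_+-[\yy_0,\yy_+]\,\yy_- .
\]
We multiply $\yy_\pm$ by constants of the form $1+O(1/n)$, which affects none of
the estimates, and obtain the exact relation
\begin{equation}\label{three}
\yy_0=\yy_+-\yy_- .
\end{equation}

\subsection{Comparison with Airy functions}

Put $F_0(t)=\Ai(t)$ and $F_\pm(t)=\pm e^{\pm\pi i/3}\Ai(e^{\mp2\pi i/3}t)$. We
use three standard facts \cite[\S\S9.2, 9.7]{DLMF}. The Wronskian of $F_+$ and
$F_-$ is a nonzero constant. We have $F_0=F_+-F_-$. Finally, as $t\to\infty$
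with $|\arg t|\le2\pi/3$,
\begin{equation}\label{Ai}
\Ai(t)=\frac{e^{-\frac23t^{3/2}}}{2\sqrt\pi\,t^{1/4}}\bigl(1+O(|t|^{-3/2})\bigr),
\qquad
\Ai'(t)=-\frac{t^{1/4}e^{-\frac23t^{3/2}}}{2\sqrt\pi}\bigl(1+O(|t|^{-3/2})\bigr).
\end{equation}
For an entire function $F$, and with $t=n^{2/3}f(z)$, let
\[
\langle F\rangle=2\sqrt\pi\,
\Bigl(\frac{t^{1/4}}{a}\,F(t),\ -\frac{a}{t^{1/4}}\,F'(t)\Bigr)^T .
\]
This vector is analytic in $\Delta$, by Lemma~\ref{lem:H}(ii).

\begin{proposition}\label{prop:airy}
There is a matrix $M(z)=I+O(1/n)$, uniformly in $\Delta$, such that
$\yy_j=M\langle F_j\rangle$ for $j\in\{0,+,-\}$.
\end{proposition}

\begin{proof}
Define $M$ by the two equations with $j=\pm$. It is analytic in $\Delta$, by the
fact about the Wronskian. The equation with $j=0$ then follows from
\eqref{three} and $F_0=F_+-F_-$.

Since $\frac23t^{3/2}=n\phi$, formulas \eqref{Ai} show that on $\partial\Delta$
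we have $\langle F_0\rangle\simeq\bg_1$ for $|\arg f|\le2\pi/3$, and
$\langle F_\pm\rangle\simeq\bg_2$ for $0\le\pm\arg f\le4\pi/3$, where $\bg_2$ is
continued across $L$. So the vectors $\langle F_j\rangle$ also obey table
\eqref{table}.

At a point of $\partial\Delta$, compute $M$ from the two indices that appear in
the corresponding row. Up to the order and signs of the columns, $M$ is the
quotient of two matrices of the form
\[
\left(\begin{pmatrix}a^{-1}&ia^{-1}\\a&-ia\end{pmatrix}+O(1/n)\right)
\begin{pmatrix}e^{-n\phi}&0\\0&e^{n\phi}\end{pmatrix}.
\]
The exponentials cancel, so $M=I+O(1/n)$ on $\partial\Delta$. The maximum
principle extends this estimate to $\Delta$.
\end{proof}

\section{Proofs of the main results}

Consider the approximants
\[
\ee_1=H^n\begin{pmatrix}a^{-1}\\a\end{pmatrix},\qquad
\ee_2=iH^{-n}\begin{pmatrix}a^{-1}\\-a\end{pmatrix},\qquad
\ell(\ee_j)=w^nE_j .
\]
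As $N_{11}$ and $N_{12}$ have no finite zeros, $\yy\simeq\ee_j$ implies
$\ell(\yy)=w^nE_j\err$ on bounded sets away from $\zeta_{1,2}$. For $j=1$ this
is also true near infinity. So, to prove \eqref{main}, it suffices to write
$\uu=\xx_1+\sigma\xx_2$ with $\xx_j\simeq\ee_j$.

Similarly, \eqref{airy} follows by applying $\ell$ to an identity
$\uu=\err M\langle\mathcal A\rangle$ with a scalar factor $1+O(1/n)$, because
both column sums of $M$ are $1+O(1/n)$.

\subsection{Proof of Theorem \ref{th1} in $\Omega$}

Since $B>0$, both $\uu$ and $\ee_1$ tend to $0$ at $-1$. Hence $\uu$ is a
constant $C_n$ times the recessive solution attached to $\ee_1$ at $-1$. In both
cases, $\Omega\cup\{\infty\}$ consists of $D_{-1}$, the open edges on its
boundary, and the faces beyond those edges. Also, $w^{-n}\uu$ and $w^{-n}\ee_1$
are single-valued in $\Omega$. So Proposition~\ref{prop:rec} gives
$\uu\simeq C_n\ee_1$ locally uniformly in $\Omega\cup\{\infty\}$.

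Now $\kappa^np_n/E_1\to1$ as $z\to\infty$, which forces $C_n=1+O(1/n)$. Thus
\begin{equation}\label{outer}
\uu\simeq\ee_1\quad\text{in }\Omega\cup\{\infty\}.
\end{equation}

\subsection{Proof of Theorems \ref{th2} and \ref{th3} in case C.2}

Here $\ee_j=\bg_j$ in $\Delta\setminus L$, and $S_0\subset D_{-1}$. Therefore
\[
\uu=C_n\yy_0=C_n(\yy_+-\yy_-)=C_nM\langle\Ai\rangle .
\]
The last expression gives Theorem~\ref{th3}. By the last two rows of
\eqref{table}, the pair $(\yy_+,-\yy_-)$ behaves like $(\ee_2,\ee_1)$ on the $+$
side of $\Gamma$, and like $(\ee_1,-\ee_2)$ on the $-$ side. This gives
Theorem~\ref{th2}(a).\qed

\subsection{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th4} in case C.3}

Here $S_0\subset D_1$ and $S_\pm\subset D_\infty\cap\C^\pm$. Put
$\rho=e^{\pi iAn}$. By Lemma~\ref{lem:H}(iii),
\begin{equation}\label{eg}
\ee_1=\rho^{-1}\bg_1,\quad\ee_2=\rho\,\bg_2\quad\text{in }\Delta\cap\C^+,
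\qquad\quad\ee_j=\bg_j\quad\text{in }\Delta\cap\C^- .
\end{equation}
Continue $\uu$ from $\Delta\cap\C^+$ to all of $\Delta$, and write
$\uu=b_+\yy_+-b_-\yy_-$. Then
\[
b_\pm=[\uu,\yy_\mp]\big/[\yy_+,\yy_-].
\]
Evaluating $[\uu,\yy_+]$ at a point of $S_+$, by means of \eqref{outer} and
\eqref{eg}, gives $b_-=\rho^{-1}\err$.

The ratio $b_-/b_+$ can be found exactly. Let $T$ denote analytic continuation
along a loop that leaves $\Delta$ through $S_+$, goes clockwise around $\Gamma$
within $D_\infty$, and returns through $S_-$. This loop surrounds $1$ but not
$-1$. Near $z=1$, the solutions $\uu$ and $\yy_0$ are analytic vectors times
$(z-1)^{An/2}$ and $(z-1)^{-An/2}$ respectively. Also, $T\yy_+$ tends to $0$ at
infinity when continued from $S_-$, just as $\yy_-$ does. Hence
\[
T\uu=\rho^{-1}\uu,\qquad T\yy_0=\rho\,\yy_0,\qquad T\yy_+=\vartheta\,\yy_-
\]
for some constant $\vartheta$. Brackets are constant, so $T$ preserves them:
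\[
[\yy_0,\yy_+]=\rho\,\vartheta\,[\yy_0,\yy_-],\qquad
[\uu,\yy_+]=\rho^{-1}\vartheta\,[\uu,\yy_-].
\]
By \eqref{three}, $[\yy_0,\yy_+]=[\yy_0,\yy_-]\neq0$. So $\vartheta=\rho^{-1}$,
and $b_-=\rho^{-2}b_+$. With $C_n'=\rho\,b_-=1+O(1/n)$, we obtain
\begin{equation}\label{conn}
\uu=C_n'\bigl(\rho\,\yy_+-\rho^{-1}\yy_-\bigr)
=C_n'\bigl(\rho^{-1}\yy_0+2i\sin(\pi An)\,\yy_+\bigr).
\end{equation}
All the remaining formulas are read off from \eqref{conn}.

\emph{Near $\zeta_2$.} By Proposition~\ref{prop:airy}, the second expression
equals $C_n'M\langle\mathcal A\rangle$, where
$\mathcal A=\rho^{-1}F_0+2i\sin(\pi An)F_+$. This is Theorem~\ref{th4}.

\emph{On and inside $\Gamma$.} Continue the second expression from
$\Delta\cap\C^+$ to $\C\setminus(-\infty,1]$. The solution $\yy_0$ is recessive
at $1$, the solution $\yy_+$ is recessive at $\infty$, and the edge $\Gamma$
separates $D_1$ from $D_\infty$. So Proposition~\ref{prop:rec} and \eqref{eg}
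give $\rho^{-1}\yy_0\simeq\ee_1$ and $\yy_+\simeq\rho^{-1}\ee_2$ in
$D_1\cup(\Gamma\setminus\{\zeta_2\})\cup D_\infty$, up to the cut and up to
$z=1$. Thus \eqref{main} holds with $\sigma=2i\rho^{-1}\sin(\pi An)=d_n$. This
completes Theorem~\ref{th1} and proves Theorem~\ref{th2}(b).

\emph{Along $(\zeta_1,\zeta_2)$.} Use the first expression, the last two rows of
\eqref{table}, and \eqref{eg}. On the upper side,
$-\rho^{-1}\yy_-\simeq\ee_1$ and $\rho\,\yy_+\simeq\ee_2$, so $\sigma=1$. On the
lower side, $w^n$ is $\rho^{-1}$ times its continuation from above. The solution
to be considered there is therefore $C_n'(\yy_+-\rho^{-2}\yy_-)$, with
$\yy_+\simeq\ee_1$ and $\yy_-\simeq\ee_2$. So $\sigma=-\rho^{-2}$, which proves
Theorem~\ref{th2}(c).\qed

\subsection{Proof of Theorem \ref{th5}}

We apply Theorems \ref{th1} and \ref{th2}(b) with the parameters
$(\alpha_n/n,\beta_n/n)$, as their uniformity allows, and now let $p_n$ be the
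monic multiple of $P_n^{(\alpha_n,\beta_n)}$. In case C.3 we have
$|d_n|=2|\sin\pi\alpha_n|$, so $|d_n|^{1/n}\to e^{-r}$. Consequently
\[
|d_nE_2/E_1|^{1/n}\to e^{-r}|H|^{-2},
\]
and this limit equals $e^{2V-r}$ in $\overline{D_1}$. So the term $E_1$ in
\eqref{main} dominates exponentially outside $\Gamma_r$, and the term $d_nE_2$
dominates inside.

It follows, in both cases, that every closed subset of $\overline\C\setminus K$
is free of zeros for large $n$, and that in $\C\setminus K$
\[
\frac1n\log|p_n|\to
\begin{cases}
-r-\log|\kappa Hw|&\text{inside $\Gamma_r$ (case C.3, $r<\infty$)},\\
\log|H/(\kappa w)|&\text{elsewhere}.
\end{cases}
\]
Let $\nu$ be a weak-$*$ limit of a subsequence of the normalized counting
measures. It is a probability measure on $K$, and $\int\log|z-x|\,d\nu(x)$
equals the above limit off $K$. Differentiating, we find
\[
\widehat\nu(z):=\int\frac{d\nu(x)}{z-x}=
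\begin{cases}
-\lambda-w'/w&\text{inside $\Gamma_r$},\\
\phantom{-}\lambda-w'/w&\text{elsewhere in }\C\setminus K.
\end{cases}
\]
Since $K$ has zero area, this determines
$\nu=\pi^{-1}\bar\partial\,\widehat\nu$.

The function $\widehat\nu$ has the jump $2\lambda_+$ across each arc of $K$. By
\eqref{res} it is bounded, except that for $r=\infty$ it has a simple pole at
$1$ with residue $-A$. The Sokhotski--Plemelj formula now gives $\nu=\mu$, so
the whole sequence converges to $\mu$.

The density \eqref{mu} vanishes only at $\zeta_{1,2}$, so every point of $K$
attracts zeros. Finally, in case C.3,
$\mu(\Gamma_r)=2\operatorname{res}_{z=1}\lambda=-A$, and the remaining mass
$1+A$ lies on $[\zeta_1,\zeta_2]$.\qed

\begin{thebibliography}{99}

\bibitem{ATT} T.~Aoki, T.~Takahashi and M.~Tanda, Exact WKB analysis and Jacobi
polynomials, \emph{RIMS K\^oky\^uroku Bessatsu} B75 (2019), 123--137.

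\bibitem{ATT2} T.~Aoki, T.~Takahashi and M.~Tanda, The hypergeometric function,
the confluent hypergeometric function and WKB solutions, \emph{J. Math. Soc.
Japan} 73 (2021), 1019--1062.

\bibitem{Bo} W.~G.~C.~Boyd, Asymptotic expansions for the coefficient functions
that arise in turning-point problems, \emph{Proc. Roy. Soc. London Ser. A} 410
(1987), 35--60.

\bibitem{De} P.~Deift, \emph{Orthogonal Polynomials and Random Matrices: a
Riemann--Hilbert Approach}, Courant Lecture Notes 3, 1999.

\bibitem{Du} T.~M.~Dunster, Simplified Airy function asymptotic expansions for
reverse generalised Bessel polynomials, arXiv:2506.20934.

\bibitem{DGS} T.~M.~Dunster, A.~Gil and J.~Segura, Computation of asymptotic
expansions of turning point problems via Cauchy's integral formula: Bessel
functions, \emph{Constr. Approx.} 46 (2017), 645--675; arXiv:1607.08269.

\bibitem{Fe} M.~V.~Fedoryuk, \emph{Asymptotic Analysis: Linear Ordinary
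Differential Equations}, Springer, 1993.

\bibitem{KM} A.~B.~J.~Kuijlaars and A.~Mart\'{\i}nez-Finkelshtein, Strong
asymptotics for Jacobi polynomials with varying nonstandard parameters,
\emph{J. Anal. Math.} 94 (2004), 195--234.

\bibitem{KMO} A.~B.~J.~Kuijlaars, A.~Mart\'{\i}nez-Finkelshtein and R.~Orive,
Orthogonality of Jacobi polynomials with general parameters, \emph{Electron.
Trans. Numer. Anal.} 19 (2005), 1--17.

\bibitem{MMO} A.~Mart\'{\i}nez-Finkelshtein, P.~Mart\'{\i}nez-Gonz\'alez and
R.~Orive, Zeros of Jacobi polynomials with varying non-classical parameters, in
\emph{Special Functions (Hong Kong, 1999)}, World Scientific, 2000, 98--113.

\bibitem{MO} A.~Mart\'{\i}nez-Finkelshtein and R.~Orive, Riemann--Hilbert
analysis for Jacobi polynomials orthogonal on a single contour, \emph{J. Approx.
Theory} 134 (2005), 137--170; arXiv:math/0410320.

\bibitem{MSV} D.~S.~Moak, E.~B.~Saff and R.~S.~Varga, On the zeros of Jacobi
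polynomials $P_n^{(\alpha_n,\beta_n)}(x)$, \emph{Trans. Amer. Math. Soc.} 249
(1979), 159--162.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 9.

\bibitem{Ol} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic
Press, 1974.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math.
Soc., 1975.

\bibitem{SZ} O.~Szehr and R.~Zarouf, On the asymptotic behavior of Jacobi
polynomials with first varying parameter, arXiv:1605.02509.

\bibitem{WZ} R.~Wong and W.~Zhang, Uniform asymptotics for Jacobi polynomials
with varying large negative parameters---a Riemann--Hilbert approach,
\emph{Trans. Amer. Math. Soc.} 358 (2006), 2663--2694.

\end{thebibliography}

\end{document}
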